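# A short proof of the Hitchin–Kobayashi correspondence for holomorphic extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bradlow–García-Prada and Daskalopoulos–Uhlenbeck–Wentworth that a stable extension over a compact Kähler manifold carries a solution of the deformed Hermitian–Einstein equation. The main estimate comes from testing a perturbed equation against a resolvent. The regularity theorem for weakly holomorphic subbundles, which is usually quoted, is proved here by polynomial approximation.

## §1. Introduction

Let $0\to\mathcal E_1\to\mathcal E\to\mathcal E_2\to0$ be an extension of holomorphic bundles over a compact Kähler manifold. A metric $H$ on $\mathcal E$ splits it smoothly, so one can ask that $i\Lambda F_H$ be a constant $\tau_1$ on $\mathcal E_1$ and a constant $\tau_2$ on the orthogonal complement. Bradlow and García-Prada [BGP, Theorem 3.9] showed that this is possible if $\alpha=\tau_1-\tau_2$ is negative and the extension is $\alpha$-stable. The same result was obtained independently in [DUW]. It was extended to filtrations in [AG], and is covered by the general correspondences of [M] and [LT2]; see [GR] for a recent account.

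The proof in [BGP] follows Simpson [S]. One builds a functional from Bott–Chern forms, proves its convexity, and minimizes it under a curvature constraint. If it is not proper, one constructs a limiting endomorphism, shows that its eigenvalues are constant, and obtains a filtration by weakly holomorphic subbundles. The regularity theorem of Uhlenbeck and Yau [UY] then turns these into sheaves. That theorem is a large part of the difficulty. Its standard proofs rest either on the theory of functions that are separately meromorphic almost everywhere ([UY], [Sh2], [P], [LT2]) or on gauge-theoretic compactness (see [Do2]).

We simplify both halves of this argument. In §2 we use a continuity method whose perturbation is linear in $h=K^{-1}H$, where $K$ is a background metric. One integration by parts against $\delta(h+\delta)^{-1}$ gives a single projection, its weak holomorphicity and its degree. The term coming from the extension is controlled by diagonalizing a Hermitian form. No functional, geometric flow, filtration or Bochner estimate for the gradient is needed.

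In §3 we prove the regularity theorem. A weak subbundle of small energy turns out to be the graph of a uniform limit of polynomials. The remaining points form so small a set that Levi's classical extension theorem applies.

Apart from standard linear elliptic theory and Sobolev inequalities, we quote three textbook facts, each stated where it is used: the Chern–Weil formula for a subsheaf, a density theorem for $L^1$ functions, and Levi's theorem. The Donaldson–Uhlenbeck–Yau theorem is not used; it is the case $\alpha=0$ of what we prove.

*Remark.* The continuity method, and the idea of looking at the kernel of a degenerate limit, come from [UY]. The closest precedent for §2 is the proof for bundles by Wang, Yang and Yau: when $\alpha=0$, our path is their equation [WYY, (7.1)] on the dual bundle. The choice of $K$ adapts a device of [LT1], and the distance function in Lemma 2.7 is from [Do1]. In §3, restriction to lines is as in [UY] and [P]. The one-variable step is the Carleman–Bers–Vekua similarity argument, approximation on a cross goes back to Bernstein and Siciak [Sic], and choosing discs that avoid a Hausdorff null set is as in [Sh1]. Our contribution is the short route to the estimate in Proposition 2.6, and the use of these classical tools in Lemma 3.3 to bypass the theorem on separate meromorphy. For recent regularity results on almost complex domains, see [C].

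## §2. Extensions

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$, and fix an extension of holomorphic bundles
$$0\longrightarrow\mathcal E_1\longrightarrow\mathcal E\longrightarrow\mathcal E_2\longrightarrow0. \tag{e}$$
The underlying smooth bundles are $E_1,E,E_2$, of ranks $r_1,r,r_2$. In this section $\int$ denotes the mean value over $X$, and $\|\cdot\|$ the corresponding $L^2$ norm. As in [BGP], degrees are normalized so that $\deg\mathcal E=\int\operatorname{Tr}i\Lambda F_H$. We fix real numbers $\tau_1,\tau_2$ with
$$r_1\tau_1+r_2\tau_2=\deg\mathcal E,$$
and put $\alpha=\tau_1-\tau_2$ and $a=-\alpha$.

### §2.1 Stability

A subextension of (e) is determined by its middle term, a coherent subsheaf $\mathcal S\subset\mathcal E$. Its outer terms are $\mathcal S_1=\mathcal S\cap\mathcal E_1$ and $\mathcal S_2=\mathcal S/\mathcal S_1$.

**Definition 2.1** ([BGP]). Put $\mu_\alpha(\mathcal S)=(\deg\mathcal S+\alpha\operatorname{rk}\mathcal S_2)/\operatorname{rk}\mathcal S$. The extension (e) is *$\alpha$-stable* if $\mu_\alpha(\mathcal S)<\mu_\alpha(\mathcal E)$ whenever $0<\operatorname{rk}\mathcal S<r$.

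Since $\mu_\alpha(\mathcal E)=\tau_1$, this inequality is equivalent to $\theta(\mathcal S)<0$, where
$$\theta(\mathcal S)=\deg\mathcal S-\tau_2\operatorname{rk}\mathcal S+a\operatorname{rk}\mathcal S_1. \tag{2.1.1}$$
Saturating $\mathcal S$ preserves both ranks and does not lower the degree, so only saturated subsheaves matter.

A saturated subsheaf is a subbundle $S$ outside an analytic set of codimension at least two, and $\dim(S_x\cap E_{1,x})=\operatorname{rk}\mathcal S_1$ for almost every $x$. If $\pi$ is the orthogonal projection onto $S$ for a metric $H$, the Chern–Weil formula ([K, V.8], [S, Lemma 3.2]) states that
$$\deg\mathcal S=\int\operatorname{Tr}(\pi\, i\Lambda F_H)-\|\partial_H\pi\|_H^2. \tag{2.1.2}$$

### §2.2 Metric equations

Let $P_H$ be the $H$-orthogonal projection onto $E_1$. The equation $i\Lambda F_H=\operatorname{diag}(\tau_1,\tau_2)$ of [BGP] reads
$$i\Lambda F_H=\tau_2-aP_H. \tag{2.2.1}$$
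Given a background metric $K$, write $H=Kh$, meaning $H(u,v)=K(hu,v)$. We shall reach (2.2.1) along the path
$$i\Lambda F_H=\tau_2-aP_H+t(1-h),\qquad 0<t\le t_0. \tag{2.2.2}$$
To choose $K$ and $t_0$, take any metric $H_0$. For $t_0$ large, the $H_0$-self-adjoint endomorphism
$$h_0=1-t_0^{-1}(i\Lambda F_{H_0}-\tau_2+aP_{H_0})$$
is positive. Put $K=H_0h_0^{-1}$. Then $H_0$ solves (2.2.2) at $t=t_0$.

From now on, norms, adjoints and $\partial=\partial_K$ refer to $K$ unless otherwise marked. On $(1,0)$-forms we have $i\Lambda\bar\partial=\partial^*$, and we set $\square=\partial^*\partial$. The formula $F_H=F_K+\bar\partial(h^{-1}\partial h)$ gives, for any two metrics,
$$i\Lambda(F_H-F_K)=\partial^*(h^{-1}\partial h), \tag{2.2.3}$$
$$\square h=h\,i\Lambda(F_H-F_K)+i\Lambda(\bar\partial h\wedge h^{-1}\partial h), \tag{2.2.4}$$
$$\square\operatorname{Tr}h+|h^{-1/2}\partial h|^2=\operatorname{Tr}\big(h\,i\Lambda(F_H-F_K)\big). \tag{2.2.5}$$

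We also need a mean value inequality. If a smooth function $u\ge0$ satisfies $\square u\le c$ for a constant $c$, then
$$\sup u\le\varepsilon c+C_\varepsilon\int u\qquad\text{for every }\varepsilon>0. \tag{2.2.6}$$
Indeed, $u=e^{-\varepsilon\square}u+\int_0^\varepsilon e^{-s\square}\,\square u\,ds$, and the scalar heat kernel is positive, has mass one, and is bounded at time $\varepsilon$.

### §2.3 Hitchin–Kobayashi correspondence

We begin with the easy direction, which is the usual Chern–Weil argument.

**Proposition 2.2.** *Let $\alpha\le0$. If $\mathcal E$ is indecomposable and (2.2.1) has a solution, then (e) is $\alpha$-stable.*

*Proof.* Let $\mathcal S$ be saturated, with $0<\operatorname{rk}\mathcal S<r$. By (2.1.2),
$$\theta(\mathcal S)=-\|\partial_H\pi\|_H^2-a\int\big(\operatorname{Tr}(P_H\pi P_H)-\operatorname{rk}\mathcal S_1\big).$$
The endomorphism $P_H\pi P_H$ is nonnegative and is the identity on $S\cap E_1$, so $\theta(\mathcal S)\le0$. If equality holds, then $\bar\partial\pi=(\partial_H\pi)^*=0$. Being bounded, $\pi$ then extends to a holomorphic idempotent on $X$, which decomposes $\mathcal E$. ∎

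The main theorem is the converse.

**Theorem 2.3.** *Let $\alpha\le0$. If (e) is $\alpha$-stable, then $\mathcal E$ has a smooth metric satisfying (2.2.1).*

For the rest of §2.3 we assume $a\ge0$. The letter $C$ denotes constants independent of $t\in(0,t_0]$ and of the solution of (2.2.2).

**Lemma 2.4.** *The set of $t\in(0,t_0]$ for which (2.2.2) has a smooth solution is open.*

*Proof.* Consider the map
$$(t,h)\longmapsto h\big(i\Lambda F_{Kh}-\tau_2+aP_{Kh}+t(h-1)\big).$$
For each $t$ it takes positive self-adjoint endomorphisms of class $C^{2,\gamma}$ to self-adjoint ones of class $C^{0,\gamma}$, where $0<\gamma<1$. A variation of $h$ has the form $hs$, with $s$ self-adjoint for $H$. Differentiating $H((1-P_H)v,e)=0$ for $e\in E_1$ shows that the variation of $P_H$ is $P_Hs(1-P_H)$. At a solution, the derivative in $h$ is therefore $hs\mapsto hLs$, where
$$Ls=i\Lambda\bar\partial\partial_Hs+aP_Hs(1-P_H)+ths.$$
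This derivative has the principal symbol of the Laplacian, so its index is zero. It is injective, because
$$\int\operatorname{Tr}(sLs)=\|\partial_Hs\|_H^2+a\|P_Hs(1-P_H)\|_H^2+t\|h^{1/2}s\|_H^2 .$$
The implicit function theorem and elliptic regularity finish the proof. ∎

**Lemma 2.5.** *Every solution of (2.2.2) satisfies*
$$\int\operatorname{Tr}h=r,\qquad h\le C,\qquad\|h\|_{L^2_1}\le C,\qquad\sup\det h\le C\inf\det h.$$

*Proof.* The first claim is the integrated trace of (2.2.2), since $r\tau_2-ar_1=\deg\mathcal E$. As $\operatorname{Tr}(hP_H)$ and $\operatorname{Tr}h^2$ are nonnegative, (2.2.5) gives
$$\square\operatorname{Tr}h+|h^{-1/2}\partial h|^2\le C\operatorname{Tr}h .$$
Applying (2.2.6) with $c=C\sup\operatorname{Tr}h$ and $\varepsilon=1/(2C)$ bounds $h$. Integrating the same inequality then bounds $\|\partial h\|=\|\bar\partial h\|$. Finally, the trace of (2.2.3) shows that
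$$\square\log\det h=\deg\mathcal E+t(r-\operatorname{Tr}h)-\operatorname{Tr}i\Lambda F_K .$$
This is bounded, so $\log\det h$ has bounded oscillation by Green's formula. ∎

Stability is used only in the next step.

**Proposition 2.6.** *If (e) is $\alpha$-stable, then every solution of (2.2.2) satisfies $h\ge C^{-1}$.*

*Proof.* Suppose not. By Lemma 2.5 and Rellich's theorem, there are solutions $H_j=Kh_j$, with parameters $t_j$, such that $\det h_j\to0$ uniformly and $h_j\to h_\infty$ in $L^2$ and almost everywhere. The limit is nonnegative and singular almost everywhere, and $\int\operatorname{Tr}h_\infty=r$. Let $\pi$ be the orthogonal projection onto $\ker h_\infty$. We show that $\pi$ defines a destabilizing subsheaf.

Put
$$\delta_j=\|h_j-h_\infty\|^{1/2}>0,\qquad p_j=\delta_j(h_j+\delta_j)^{-1}.$$
By the resolvent identity, $p_j$ is within $\delta_j$ of $\delta_j(h_\infty+\delta_j)^{-1}$ in $L^2$. The latter tends to $\pi$ pointwise and boundedly. After passing to a subsequence, $p_j\to\pi$ almost everywhere. Dropping the index $j$ for the moment, we have
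$$0<p<1,\qquad hp\le\delta,\qquad hp\le h,\qquad h^{-1}\partial h=-(1-p)^{-1}(\partial p)\,p^{-1}.$$
The last identity comes from differentiating $h=\delta(p^{-1}-1)$.

Now pair (2.2.3) with $p$ and use (2.2.2):
$$\big\|(1-p)^{-1/2}(\partial p)\,p^{-1/2}\big\|^2=\int\operatorname{Tr}\Big(p\big(i\Lambda F_K-\tau_2+aP_H+t(h-1)\big)\Big).$$
On the left, $p^{-1}\ge1$ and $(1-p)^{-1}\ge\sum_{l=0}^Np^{2l}$. Hence, for every $N\ge0$,
$$\sum_{l=0}^N\|p^l\partial p\|^2\le\int\operatorname{Tr}\big(p(i\Lambda F_K-\tau_2)\big)+a\int\operatorname{Tr}(pP_H)+t_0r\delta. \tag{2.3.1}$$

To estimate $\operatorname{Tr}(pP_H)$ at a point, choose a basis $e_1,\dots,e_{r_1}$ of $E_1$ that is $K$-orthonormal and $H$-orthogonal. With $\nu_m=H(e_m,e_m)$,
$$\operatorname{Tr}(pP_H)=\sum_m\frac{K(hpe_m,e_m)}{\nu_m}\le\sum_m\min\Big(1,\frac\delta{\nu_m}\Big)\le r_1.$$
As $j\to\infty$, the $\nu_m$, taken in increasing order, converge to the eigenvalues of the form $K(h_\infty\cdot,\cdot)$ on $E_1$. Since $h_\infty\ge0$, the null space of this form is $E_1\cap\ker h_\infty$. Thus, almost everywhere,
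$$\limsup_j\operatorname{Tr}(p_jP_{H_j})\le\dim(E_1\cap\operatorname{Im}\pi). \tag{2.3.2}$$

By (2.3.1) with $N=0$, the self-adjoint $p_j$ are bounded in $L^2_1$. So $\pi\in L^2_1$ and $\partial p_j\rightharpoonup\partial\pi$ weakly in $L^2$. For $l\ge1$ we have $p_j^l\to\pi$ boundedly almost everywhere, whence $p_j^l\partial p_j\rightharpoonup\pi\partial\pi$. Lower semicontinuity of the norm, (2.3.2) and Fatou's lemma give
$$\|\partial\pi\|^2+N\|\pi\partial\pi\|^2\le\int\operatorname{Tr}\big(\pi(i\Lambda F_K-\tau_2)\big)+a\int\dim(E_1\cap\operatorname{Im}\pi). \tag{2.3.3}$$

As $N$ is arbitrary, $\pi\partial\pi=0$. Taking adjoints and differentiating $\pi^2=\pi$, we get $(1-\pi)\bar\partial\pi=(\bar\partial\pi)\pi=0$. The function $\operatorname{Tr}\pi$ is integer-valued and in $L^2_1$, so it is a constant $k$. We have $0<k<r$, because $h_\infty$ is singular and not identically zero.

By Theorem 3.1, proved independently below, $\pi$ is the projection onto a saturated coherent subsheaf $\mathcal S$ of rank $k$. In view of (2.1.2), the inequality (2.3.3) says that $\theta(\mathcal S)\ge0$. This contradicts stability. ∎

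**Lemma 2.7.** *A sequence of solutions of (2.2.2) with $h_j\ge C^{-1}$ has a subsequence converging in $C^\infty$.*

*Proof.* By Lemma 2.5 we may assume that $h_j$ converges in $L^2$. The metrics $H_j$ are uniformly equivalent to $K$, and $\Lambda F_{H_j}$ is bounded by (2.2.2). The function
$$\sigma_{jl}=\operatorname{Tr}(h_j^{-1}h_l+h_l^{-1}h_j)-2r=|h_j^{-1/2}(h_j-h_l)h_l^{-1/2}|^2$$
is uniformly comparable to $|h_j-h_l|^2$. Applying (2.2.5) to the pairs $(H_j,H_l)$ and $(H_l,H_j)$ gives $\square\sigma_{jl}\le C$. Since $\int\sigma_{jl}\to0$, (2.2.6) shows that $h_j$ is uniformly Cauchy.

By (2.2.4), $|\square h_j|\le C(1+|\nabla h_j|^2)$. Fix $q>2n$ and put $u=h_j-h_l$. The elliptic $L^q$ estimate and the Gagliardo–Nirenberg inequality give
$$\|u\|_{L^q_2}\le C_l+C\|\nabla u\|_{L^{2q}}^2\le C_l+C'\|u\|_{L^\infty}\|u\|_{L^q_2}.$$
Here no constant depends on $j$, and only $C_l$ depends on $l$. Fix $l$ so large that $C'\|u\|_{L^\infty}\le\frac12$ for all $j\ge l$. Then $h_j$ is bounded in $L^q_2$, hence in some $C^{1,\gamma}$.

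After substituting (2.2.2), the right side of (2.2.4) is a smooth function of $(x,t,h,\nabla h)$. Schauder estimates now bound all derivatives. ∎

*Proof of Theorem 2.3.* The set of $t\in(0,t_0]$ for which (2.2.2) is solvable contains $t_0$. It is open by Lemma 2.4, and closed by Proposition 2.6 and Lemma 2.7. So there are solutions with $t_j\to0$. By the same two results, a subsequence converges smoothly to a metric, and this metric solves (2.2.1). ∎

### §2.4 An example

The restriction $\alpha\le0$, which is the range adopted in [BGP, §3.1], cannot be omitted from Proposition 2.2. On an elliptic curve with $\omega=i\,dz\wedge d\bar z$, the operator
$$\bar\partial+\begin{pmatrix}0&d\bar z\\0&0\end{pmatrix}$$
defines Atiyah's indecomposable extension of $\mathcal O$ by $\mathcal O$. For every $c>0$, the constant metric $\operatorname{diag}(c,1)$ has $i\Lambda F=\operatorname{diag}(c,-c)$, so it solves (2.2.1) with $\alpha=2c$. A sufficiently negative line bundle $\mathcal L$ embeds in $\mathcal E$ with $\mathcal L\cap\mathcal E_1=0$. For such an $\mathcal L$, the number $\theta(\mathcal L)=\deg\mathcal L+c$ is positive when $c$ is large.

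## §3. Weak subbundles

It remains to prove the regularity theorem. This is a local matter, and nothing from §2 is used.

### §3.1 The basics

Fix $0<k<r$. A *weak subbundle* of $\mathcal E$ is an endomorphism $\pi\in L^2_1\cap L^\infty$ such that, almost everywhere,
$$\pi^2=\pi,\qquad\operatorname{rk}\pi=k,\qquad(1-\pi)\bar\partial\pi=0.$$
A point is *regular* if $\operatorname{Im}\pi$ agrees almost everywhere near it with a holomorphic subbundle. By continuity, these subbundles glue over the open set of regular points.

**Theorem 3.1** (Uhlenbeck–Yau). *If $\pi$ is a weak subbundle, the local holomorphic sections $s$ with $\pi s=s$ almost everywhere form a saturated coherent subsheaf $\mathcal S\subset\mathcal E$. Its fibre is $\operatorname{Im}\pi$ almost everywhere.*

Let $D\subset\mathbb C$ be the unit disc. We need a well-known inequality of Remez type.

**Lemma 3.2.** *There is a constant $c_n\ge1$ with the following property. Let $Y\subset D^n$ have at least a quarter of the measure of $D^n$, and let $q$ be a holomorphic polynomial of degree at most $N$. Then*
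$$\sup_{D^n}|q|\le c_n^N\|q\|_{L^2(Y)},$$
*where the measure on $Y$ is normalized to have mass one.*

*Proof.* We may assume that $\sup_{D^n}|q|=|q(x_0)|=1$, with $x_0\in\overline D{}^n$. The maximum principle for $\zeta^{-N}q(\zeta x)$ on $|\zeta|\ge1$ gives $|q|\le3^N$ on $3D^n$. So $v=N\log3-\log|q|$ is nonnegative and plurisuperharmonic on the polydisc $x_0+2D^n$. Its mean there is at most $v(x_0)=N\log3$.

The set $Y$ fills at least a fraction $4^{-n-1}$ of this polydisc. Since $-\log|q|\le v$, the mean of $-\log|q|$ over $Y$ is at most $4^{n+1}N\log3$. Jensen's inequality gives the result. ∎

### §3.2 Small energy

Let $\pi_0$ be the standard projection of $\mathbb C^r=\mathbb C^k\oplus\mathbb C^{r-k}$ onto $\mathbb C^k$.

**Lemma 3.3.** *For each $n$ there are constants $\varepsilon_n,M_n>0$ and $\rho_n\in(0,1)$ with the following property. Let $\pi$ be a weak subbundle of $D^n\times\mathbb C^r$ with $\|\pi-\pi_0\|_{L^2_1}<\varepsilon_n$. Then, almost everywhere on $\rho_nD^n$, $\operatorname{Im}\pi$ is the graph of a holomorphic $(r-k)\times k$ matrix with entries bounded by $M_n$.*

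We first note a consequence, which is needed in the induction. In any dimension $n$ where the lemma holds, a point $x$ is regular for an arbitrary weak subbundle provided that
$$\rho^{2-2n}\int_{x+\rho D^n}|d\pi|^2\longrightarrow0\qquad(\rho\to0). \tag{3.2.1}$$
Indeed, the rescaled maps $\pi(x+\rho\,\cdot)$ are bounded and their derivatives tend to zero in $L^2(D^n)$. By Poincaré's inequality, a subsequence converges in $L^2_1$ to a constant idempotent of rank $k$. After a constant change of frame this is $\pi_0$, and the lemma applies. When $n=1$, condition (3.2.1) holds everywhere, so *every* point is regular.

*Proof of Lemma 3.3.* Let $n=1$. The Cauchy transform $T$ is a right inverse of $\partial/\partial\bar z$, and is bounded from $L^{4/3}(D)$ to $L^4(D)$ by the Hardy–Littlewood–Sobolev inequality. Thus $g\mapsto T(\pi_{\bar z}g)$ has norm at most $C\varepsilon_1$ on matrix-valued $L^4$. For small $\varepsilon_1$ we can therefore solve
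$$g=1-T(\pi_{\bar z}g),\qquad\|g-1\|_{L^4}\le C\varepsilon_1 .$$
The product rule, justified by mollifying $\pi$, gives
$$(\pi g)_{\bar z}=(1-\pi)\pi_{\bar z}g=0.$$
So $\pi g$ is holomorphic. It is within $C\varepsilon_1$ of $\pi_0$ in $L^1(D)$, hence uniformly close to $\pi_0$ on $\frac12D$. For small $\varepsilon_1$, its first $k$ columns therefore span the graph of a holomorphic matrix on $\frac12D$ with entries bounded by $1$. These columns lie in $\operatorname{Im}\pi$, which has dimension $k$. This settles the case $n=1$.

Now let $n\ge2$, assume the lemma in lower dimensions, and write points as $(z,w)\in D\times D^{n-1}$. Put
$$\rho=\min(\rho_1,\rho_{n-1}),\qquad M=\max(M_1,M_{n-1}),\qquad\kappa=\frac1{2c_n^2},\qquad\rho_n=\kappa\rho .$$
By Fubini's theorem, almost all slices $\pi(z,\cdot)$ and $\pi(\cdot,w)$ are weak subbundles. If $\varepsilon_n$ is small enough, Chebyshev's inequality gives sets $A\subset\rho_nD$ and $B\subset\rho_nD^{n-1}$, each of relative measure at least $\frac12$, such that the lemma applies to $\pi(z,\cdot)$ for $z\in A$ and to $\pi(\cdot,w)$ for $w\in B$.

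Wherever $\operatorname{Im}\pi$ is the graph of a matrix, let $f$ denote a fixed entry of that matrix. Then $f$ is measurable and, up to null sets in each slice:

- for $z\in A$, the function $f(z,\cdot)$ is holomorphic and bounded by $M$ on $\rho D^{n-1}$;
- for $w\in B$, the function $f(\cdot,w)$ is holomorphic and bounded by $M$ on $\rho D$.

By Cauchy's estimates on lines through the origin, each of these functions differs from its Taylor polynomial of degree $<N$ by at most $M\sum_{l\ge N}\kappa^l\le2M\kappa^N$ on the polydisc of radius $\rho_n$.

Give $A$ and $B$ mass one. In $L^2(A)$ and in $L^2(B)$, take the orthogonal projection onto the holomorphic polynomials of degree $<N$. Let $\Pi'_N$ and $\Pi''_N$ be the induced projections of $L^2(A\times B)=L^2(A)\otimes L^2(B)$. Then $f_N=\Pi'_N\Pi''_Nf$ is a polynomial in $(z,w)$, and $f_0=0$. On each slice, orthogonal projection approximates at least as well as the Taylor polynomial. Hence, in $L^2(A\times B)$,
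$$\|f-f_N\|\le\|f-\Pi'_Nf\|+\|f-\Pi''_Nf\|\le4M\kappa^N .$$
The polynomial $f_{N+1}-f_N$ has degree at most $2N$. Lemma 3.2, rescaled to $\rho_nD^n$, gives
$$\sup_{\rho_nD^n}|f_{N+1}-f_N|\le8M(c_n^2\kappa)^N=8M\,2^{-N}.$$
So $f_N$ converges uniformly on $\rho_nD^n$. Doing this for each entry, we obtain a holomorphic matrix $G$, with entries bounded by $M_n=16M$, whose graph equals $\operatorname{Im}\pi$ almost everywhere on $A\times B$.

A holomorphic function on a domain is determined by its values on a set of positive measure. Applied in $w$, this extends the equality to almost all of $A\times\rho_nD^{n-1}$. Finally, for almost every $w\in\rho_nD^{n-1}$, the slice $\pi(\cdot,w)$ is regular at every point, by the case $n=1$. The resulting holomorphic subbundle agrees with the graph of $G(\cdot,w)$ almost everywhere on $A$, and hence on all of $\rho_nD$. ∎

### §3.3 Coherence

We use two classical facts. Here $\mathcal H^s$ is Hausdorff measure.

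*Density theorem* [EG, §2.4.3]. If $u\in L^1_{\rm loc}(\mathbb R^m)$ and $0\le s<m$, then $\rho^{-s}\int_{B(x,\rho)}|u|\to0$ as $\rho\to0$, for $\mathcal H^s$-almost every $x$.

*Levi's theorem* ([L]; see [Siu, Chapter 1]). Let $n\ge2$, let $W\subset\mathbb C^{n-1}$ be a ball, and let $W'\subset W$ be open and nonempty. Every meromorphic function on the connected open set
$$\Omega=\big(\{\tfrac12<|z|<1\}\times W\big)\cup(D\times W')$$
extends meromorphically to $D\times W$.

*Proof of Theorem 3.1.* If $n=1$, every point is regular and we are done. Let $n\ge2$. The set $\Sigma$ of nonregular points is closed. By (3.2.1) and the density theorem, $\mathcal H^{2n-2}(\Sigma)=0$.

Work in a trivializing chart centred at an arbitrary point. The projection $\mathbb C^n\setminus\{0\}\to\mathbb P^{n-1}$ is locally Lipschitz, so the image of $\Sigma\setminus\{0\}$ has measure zero. Some line through $0$ therefore misses $\Sigma\setminus\{0\}$. Choose linear coordinates $(z,w)$ in which this line is $\{w=0\}$ and $\overline D\times\{0\}$ lies in the chart.

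For a small ball $W$ about $0$, the set $\{\frac12\le|z|\le1\}\times W$ misses $\Sigma$. Let $W'$ consist of those $w\in W$ for which $\overline D\times\{w\}$ misses $\Sigma$. This set is open. It has full measure in $W$, because the projection of $\Sigma$ to $\mathbb C^{n-1}$ is null. Thus $\Omega$ consists of regular points and has full measure in $D\times W$.

On $\Omega$, $\operatorname{Im}\pi$ defines a holomorphic map to the Grassmannian. Divide its Plücker coordinates by one that is not identically zero, extend the quotients by Levi's theorem, and clear denominators near $0$. This gives a holomorphic function $\xi$ with values in $\bigwedge^k\mathbb C^r$ that spans $\bigwedge^k\operatorname{Im}\pi$ almost everywhere near $0$. There we have
$$\mathcal S=\ker\Big(\xi\wedge\cdot\ :\ \mathcal O^r\longrightarrow{\textstyle\bigwedge^{k+1}}\mathcal O^r\Big).$$
The kernel of a map between locally free sheaves is coherent and saturated. Where $\xi\ne0$, it is the rank $k$ subbundle with Plücker vector $\xi$, so its fibre is $\operatorname{Im}\pi$ almost everywhere. ∎

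## References

[AG] L. Álvarez-Cónsul and O. García-Prada, *Dimensional reduction, SL(2,ℂ)-equivariant bundles and stable holomorphic chains*, Internat. J. Math. 12 (2001), 159–201.

[BGP] S. B. Bradlow and O. García-Prada, *Higher cohomology triples and holomorphic extensions*, Comm. Anal. Geom. 3 (1995); arXiv:alg-geom/9506014.

[C] R. Caniato, *Sharp partial regularity of weakly pseudoholomorphic maps into projective algebraic varieties*, arXiv:2611.24815.

[DUW] G. Daskalopoulos, K. Uhlenbeck and R. Wentworth, *Moduli of extensions of holomorphic bundles on Kähler manifolds*, Comm. Anal. Geom. 3 (1995).

[Do1] S. K. Donaldson, *Anti self-dual Yang–Mills connections over complex algebraic surfaces and stable vector bundles*, Proc. London Math. Soc. 50 (1985), 1–26.

[Do2] S. K. Donaldson, *A journey through the mathematical world of Karen Uhlenbeck*, arXiv:2205.08970.

[EG] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

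[GR] O. García-Prada and D. Ruiz-Cases, *Bundles with non-reductive structure group and Hitchin–Kobayashi correspondence*, arXiv:2612.35430.

[K] S. Kobayashi, *Differential Geometry of Complex Vector Bundles*, Princeton University Press, 1987.

[L] E. E. Levi, *Studii sui punti singolari essenziali delle funzioni analitiche di due o più variabili complesse*, Ann. Mat. Pura Appl. 17 (1910), 61–87.

[LT1] M. Lübke and A. Teleman, *The Kobayashi–Hitchin Correspondence*, World Scientific, 1995.

[LT2] M. Lübke and A. Teleman, *The universal Kobayashi–Hitchin correspondence on Hermitian manifolds*, Mem. Amer. Math. Soc. 183 (2006); arXiv:math/0402341.

[M] I. Mundet i Riera, *A Hitchin–Kobayashi correspondence for Kähler fibrations*, J. Reine Angew. Math. 528 (2000), 41–80.

[P] D. Popovici, *A simple proof of a theorem by Uhlenbeck and Yau*, Math. Z. 250 (2005); arXiv:math/0311031.

[Sh1] B. Shiffman, *On the removal of singularities of analytic sets*, Michigan Math. J. 15 (1968), 111–120.

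[Sh2] B. Shiffman, *Complete characterization of holomorphic chains of codimension one*, Math. Ann. 274 (1986), 233–256.

[Sic] J. Siciak, *Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\mathbb C^n$*, Ann. Polon. Math. 22 (1969), 145–171.

[S] C. T. Simpson, *Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization*, J. Amer. Math. Soc. 1 (1988), 867–918.

[Siu] Y.-T. Siu, *Techniques of Extension of Analytic Objects*, Marcel Dekker, 1974.

[UY] K. Uhlenbeck and S.-T. Yau, *On the existence of Hermitian–Yang–Mills connections in stable vector bundles*, Comm. Pure Appl. Math. 39 (1986), S257–S293; supplementary note, ibid. 42 (1989), 703–707.

[WYY] M. Wang, X. Yang and S.-T. Yau, *Existence of twisted Hermitian–Einstein metrics on unstable vector bundles*, arXiv:2606.15102.
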